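\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\E}{\mathbf{E}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\sgn}{sgn}

\title{On the normal approximation and the inclusion probabilities in successive sampling with arbitrary drawing probabilities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A Berry--Esseen inequality with an absolute constant is proved for sample totals under successive sampling, with no condition on the drawing probabilities, the sample size or the study variable. The bound is the Lyapunov ratio plus a term that depends only on the design, and both terms are sharp. This shows how far H\'ajek's theory of rejective sampling carries over to successive sampling. Let $n$ be the sample size and $d$ the variance of the size of the matching Poisson sample. Lindeberg's condition is necessary and sufficient for asymptotic normality whenever $d/(\log n)^3\to\infty$, while for $d$ of order $(\log n)^3$ the limit can have a chi-squared component. Uniform error bounds are also obtained for the inclusion probabilities of the first and second order. They show which pairs of units are negatively correlated in large samples.

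\medskip\noindent
\textit{Keywords:} Berry--Esseen inequality; Horvitz--Thompson estimator; Lindeberg condition; order sampling; Pareto sampling; sampling without replacement.
\end{abstract}

\section{Introduction and main results}\label{sec1}

Let $U=\{1,\ldots,N\}$ be a finite population with positive drawing probabilities $\alpha=(\alpha_1,\ldots,\alpha_N)$, and let $1\le n<N$. \textit{Successive sampling} selects $n$ units one at a time, each draw choosing among the remaining units with probabilities proportional to $\alpha_j$. \textit{Rejective sampling} makes $n$ independent draws from $\alpha$, conditioned on their being distinct. Yu \cite{Yu} compares the first-order inclusion probabilities $\pi_j$ of the two plans by majorization, and thereby settles a conjecture of H\'ajek \cite{H81}. For inference from a sample $S$, one also needs the values of $\pi_j$, the second-order inclusion probabilities $\pi_{jk}$, and the distribution of a total $\sum_{j\in S}y_j$, such as the Horvitz--Thompson estimator.

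For rejective sampling, H\'ajek \cite{H64} supplies all three. Choose $p_j$ with $p_j/(1-p_j)\propto\alpha_j$ and $\sum p_j=n$, and put $a_j=p_j(1-p_j)$ and $d=\sum a_j$. Under the single assumption $d\to\infty$, he shows that
\begin{equation}\label{hajek}
\pi_j\sim p_j,\qquad \pi_j\pi_k-\pi_{jk}\sim a_ja_k/d,
\end{equation}
and that a Lindeberg condition is necessary and sufficient for asymptotic normality. See \cite{AGL,BLR} for refinements of (\ref{hajek}).

Less is known for successive sampling. Ros\'en \cite{R72} finds the asymptotic mean and variance of a total and proves asymptotic normality; see also Holst \cite{Holst} and Ros\'en \cite{R97a,R00}. Gordon \cite{G} gives necessary and sufficient conditions for normality, allowing sampling fractions near $0$ or $1$. These limit theorems require regularity conditions on the design. Berger \cite{B} obtains rates of convergence for designs that are close to rejective sampling, but in general the two plans have different asymptotic variances. For arbitrary $\alpha$, Ben-Hamou, Peres and Salez \cite{BPS} prove a sub-Gaussian tail bound, and Alexander \cite{A} shows that even $\pi_{jk}\le\pi_j\pi_k$ can fail.

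This paper develops the counterpart of H\'ajek's theory for successive sampling, with error bounds, and finds where it breaks down. From now on $S$ is a successive sample. Following Ros\'en, let $t$ solve $\sum_j(1-e^{-t\alpha_j})=n$, and define
\[
x_j=t\alpha_j,\qquad q_j=e^{-x_j},\qquad p_j=1-q_j,\qquad a_j=p_jq_j,
\]
\[
d=\sum_j a_j,\qquad D=\sum_j x_jq_j,\qquad w_j=x_jq_j/D .
\]
For a non-constant vector $y$, put $\bar y=\sum w_jy_j$, $\sigma^2=\sum a_j(y_j-\bar y)^2$ and $z_j=(y_j-\bar y)/\sigma$. The standardized total and its Lyapunov ratio are
\[
W=\frac1\sigma\Bigl(\sum_{j\in S}y_j-\sum_{j\in U}p_jy_j\Bigr),\qquad L=\sum_j a_j|z_j|^3 .
\]
H\"older's inequality gives $L\ge d^{-1/2}$. Three further quantities depend on the design alone:
\[
\ell=1+\log(n/d),\qquad \kappa=\ell d/D,\qquad \delta=(\kappa^3/d)^{1/2}.
\]
We have $p_j\le x_j\le p_j(1+x_j)$, and $\sum a_jx_j\le d\log(n/d)$ by Jensen's inequality. Hence $d\le D\le\ell d$, that is, $1\le\kappa\le\ell$. Throughout, $C$ and $c$ are positive absolute constants that may change from line to line, and the constants in $O(\cdot)$ are absolute. The standard normal distribution function and density are $\Phi$ and $\varphi$.

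\begin{theorem}\label{thm1}
For all $N$, $n$ and $\alpha$, and every non-constant $y$,
\begin{equation}\label{BE}
\sup_{r}|\Pr(W\le r)-\Phi(r)|\le C(L+\delta).
\end{equation}
\end{theorem}

Since $\delta\le\kappa^{3/2}L$, the bound has the classical order $L$ whenever $\kappa$ is bounded. This covers all designs with $d/n$ bounded below, whatever the ratio $\max\alpha_j/\min\alpha_j$. Examples are the designs with $\max p_j$ bounded away from $1$, and power laws with a fixed exponent and $n\le N/2$. For equal drawing probabilities $\kappa\le2$ at every sampling fraction, and (\ref{BE}) reduces to H\"oglund's theorem \cite{Hog}, in which the order $L$ is optimal. We know of no earlier Berry--Esseen bound that applies to arbitrary $\alpha$.

The next result shows that the term $\delta$ is needed too. Limits are taken along sequences in which $N,n,\alpha$ and $y$ may all vary.

\begin{theorem}\label{thm2}
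\textup{(a)} Suppose that $\delta\to0$, which is the case if $d/(1+\log n)^3\to\infty$. Then $W$ converges in distribution to $\mathrm N(0,1)$ if and only if
\begin{equation}\label{lind}
\sum_{j:\,|z_j|>\eta}a_jz_j^2\to0\qquad\text{for every }\eta>0 .
\end{equation}
\textup{(b)} For every positive integer $b$ there is a sequence with $d\to\infty$, $\max|z_j|\to0$, $d/(\log n)^3\to b/\{16(\log2)^3\}$ and $\delta\to\delta_0=(32b)^{-1/2}$, along which $W$ converges in distribution to
\begin{equation}\label{chi}
Z_1+\delta_0Z_2^2/\sqrt{160},
\end{equation}
where $Z_1$ and $Z_2$ are independent standard normal variables.
\end{theorem}

In (b), condition (\ref{lind}) holds and $L\to0$. Yet the limit is not normal, and no other centering and scaling can make it so. Thus H\'ajek's assumption $d\to\infty$ does not suffice for successive sampling, and neither does $d\ge B(\log n)^3$ for any fixed $B$. The distribution function of (\ref{chi}) at zero is at most $1/2-c\delta_0$, so $\delta$ cannot be replaced by $o(\delta)$ in (\ref{BE}). This sharpness is in the worst case over designs; we do not claim that $\delta\to0$ is necessary for every sequence of designs.

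The proofs of Theorems \ref{thm1} and \ref{thm2}(a) also apply to Ros\'en's Pareto sampling \cite{R97b} with target inclusion probabilities $p_j\in(0,1)$. There one takes $q_j=1-p_j$, $w_j=a_j/d$ and $\kappa=1$. The bound becomes $CL$, and $d\to\infty$ is the only assumption needed for the Lindeberg criterion.

Our last theorem is the counterpart of (\ref{hajek}).

\begin{theorem}\label{thm3}
For all $N$, $n$ and $\alpha$,
\begin{equation}\label{abs}
\max_j|\pi_j-p_j|\le C\ell/d .
\end{equation}
There is an absolute constant $c_*>0$ such that, if $j\ne k$, $M\ge\max\{\ell,x_j,x_k\}$ and $M^3\le c_*d$, then
\begin{align}
\pi_j&=p_j+O(M^2a_j/d),\label{first}\\
\pi_j\pi_k-\pi_{jk}&=Dw_jw_k\Bigl\{\frac{p_j}{x_j}+\frac{p_k}{x_k}-\frac dD+O\Bigl(\frac{M^2}{d}\Bigr)\Bigr\}.\label{second}
\end{align}
If $M=1+\max_jx_j$ satisfies $M^3\le c_*d$, then for every non-constant $y$,
\begin{equation}\label{var}
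(\E W)^2+|\Var W-1|\le CM^3/d .
\end{equation}
\end{theorem}

The main term of (\ref{second}) is the one suggested by Ros\'en's variance formula; see also \cite{H81}, Chapter 9. It equals $a_ja_k/d-d(w_j-a_j/d)(w_k-a_k/d)$, a rank-one perturbation of (\ref{hajek}). By (\ref{var}), a total standardized by its exact mean and variance satisfies (\ref{BE}) with $(M^3/d)^{1/2}$ in place of $\delta$. This applies in particular to the Horvitz--Thompson estimator. The examples in Theorem \ref{thm2}(b) attain the order $M^3/d$ in (\ref{var}), by Fatou's lemma.

The $\pi_j$ are also the hit probabilities of a least-recently-used cache under independent requests. In that setting Jiang, Nain and Towsley \cite{JNT} bound $\max|\pi_j-p_j|$ by a multiple of $(n^{-1}\log n)^{1/2}$, for a class of $\alpha$ that includes the power laws, and they suggest that the true rate is faster. For the power laws above, (\ref{abs}) gives the rate $1/n$.

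Formula (\ref{second}) also explains Alexander's phenomenon. Recall that the inequalities $\pi_{jk}\le\pi_j\pi_k$ make the Sen--Yates--Grundy variance estimator non-negative.

\begin{corollary}\label{cor}
Let $p^*=0.7968\ldots$ be the positive root of $p=1-e^{-2p}$. For each $p<p^*$ there is an $n_0$ such that $\pi_{jk}<\pi_j\pi_k$ for all $j\ne k$ whenever $n\ge n_0$ and $\max p_j\le p$. This is false for every $p\in(p^*,1)$.
\end{corollary}

Theorem \ref{thm1} is proved in Section \ref{sec2}. As in \cite{G,R97a}, we view $S$ as a growing Poisson sample, stopped when its size reaches $n$. Bounding the difference between the stopped sample and the sample at a fixed time loses a factor of about $d^{1/4}$. We use instead an exact formula, of Margulis--Russo type, for the difference of their characteristic functions. It is estimated by Fourier inversion in the sample size, a device that goes back to Erd\H os and R\'enyi \cite{ER}. Theorems \ref{thm2} and \ref{thm3} are proved in Sections \ref{sec3} and \ref{sec4}.

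\section{Proof of Theorem \ref{thm1}}\label{sec2}

We may assume that $\delta$ is below a small absolute constant, so that $d\ge\delta^{-2}$ is large. Write $\eps=L+\delta$ and $V=d^{2/3}$. The letter $i$ denotes the imaginary unit.

Let $E_j$ be independent exponential variables with rates $\alpha_j$. By lack of memory, the units with the $n$ smallest $E_j$ form a successive sample. We change the time scale so that the expected sample size grows at unit speed. The function
\[
\Lambda(s)=\sum_jq_j(1-e^{-x_js}),\qquad s\ge-1,
\]
is concave and increases from $-n$ to $N-n$, with $\Lambda(0)=0$, $\Lambda'(0)=D$ and $\Lambda(1)=d$. Let $s(v)$ be its inverse, and put $T_j=\Lambda(E_j/t-1)$. Then $T_j$ has distribution function $F_j(v)=1-q_je^{-x_js(v)}$ and density $f_j=F_j'$, and
\begin{equation}\label{clock}
\sum_jF_j(v)=n+v,\qquad F_j(0)=p_j,\qquad f_j(0)=w_j .
\end{equation}
Lemma \ref{lem1} controls the densities on $[-V,V]$.

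\begin{lemma}\label{lem1}
There are numbers $u_j,h_j\ge0$ such that
\begin{gather}
f_j(v)\le u_j,\qquad |f_j'(v)|\le\kappa u_j/d\qquad(|v|\le V),\label{env1}\\
\sum_ju_j\le C,\qquad u_j\le C(\kappa+h_j)a_j/d,\qquad\sum_ja_jh_j^3\le Cd .\label{env2}
\end{gather}
\end{lemma}

\begin{proof}
Call $j$ heavy if $x_j>4\ell$, and light otherwise. A heavy unit has $p_j>1/2$, so there are at most $2n$ of them, and
\begin{equation}\label{heavy}
\sum_{j\text{ heavy}}x_j^6e^{-x_j/2}\le Cne^{-\ell}\le Cd .
\end{equation}
Let $|s|\le1/(8\ell)$. Then $e^{x_j|s|}$ is at most $e^{1/2}$ for light $j$ and at most $e^{x_j/8}$ for heavy $j$. Hence, whatever the value of $\delta$,
\begin{equation}\label{Lam}
|\Lambda^{(m+1)}(s)|\le C\ell^mD,\qquad m=0,1,2 .
\end{equation}
Jensen's inequality and (\ref{Lam}) give $\Lambda'(s)\ge D\exp(-s\sum w_jx_j)\ge cD$. Therefore
\[
|\Lambda(\pm1/(8\ell))|\ge cD/\ell=c\delta^{-2/3}V\ge V .
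\]
So for $|v|\le V$ we have $|s(v)|\le\min\{1/(8\ell),C|v|/D\}$. Differentiating $f_j=x_jq_je^{-x_js}/\Lambda'(s)$, with $\mathrm ds/\mathrm dv=1/\Lambda'(s)$, we get
\begin{equation}\label{der}
|f_j^{(m)}(v)|\le C\{(\ell+x_j)/D\}^m\,w_je^{x_j|s(v)|},\qquad m=0,1,2,\quad|v|\le V .
\end{equation}
For light $j$ take $u_j=Cw_j$ and $h_j=0$, noting that $w_j\le(1+x_j)a_j/D\le5\kappa a_j/d$. For heavy $j$ take $u_j=Cx_j^2e^{-7x_j/8}/D$ and $h_j=x_j^2e^{x_j/8}$. Since $\ell/D=\kappa/d$, (\ref{env1}) follows from (\ref{der}), and (\ref{env2}) from (\ref{heavy}).
\end{proof}

By (\ref{env2}) and H\"older's inequality, $\sum u_jh_j\le Cd^{-1}\sum a_j(\kappa h_j+h_j^2)\le C\kappa$ and $\sum a_jh_jz_j^2\le Cd^{1/3}L^{2/3}$. It follows that
\begin{gather}
\sum_ju_j^2/a_j\le C\kappa/d,\label{u1}\\
\sqrt d\sum_ju_jz_j^2\le C(\kappa d^{-1/2}+d^{-1/6}L^{2/3})=C\kappa^{-1/2}(\delta+\delta^{1/3}L^{2/3})\le C\kappa^{-1/2}\eps .\label{u2}
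\end{gather}

Let $B_j(v)$ be the indicator of $T_j\le v$. For $A\subset U$ with $|A|\le3$, define
\[
K_A(v)=\sum_{j\notin A}B_j(v),\qquad X_A(v)=\sum_{j\notin A}z_jB_j(v)-\sum_{j\in U}z_jp_j .
\]
We omit the subscript when $A$ is empty and write $j$ for $\{j\}$. If $\tau$ is the $n$th smallest $T_j$, then $W=X(\tau)$. Put $\beta=-d^{-1/2}$ for $v>0$ and $\beta=d^{-1/2}$ for $v\le0$, and let
\[
\Psi(\theta,\xi)=\sum_ja_j\{1-\cos(\theta+\xi z_j)\},\qquad\psi(\xi)=\min_\theta\Psi(\theta,\xi)\le\xi^2/2 .
\]

\begin{lemma}\label{lem2}
There is an absolute constant $c_1>0$ such that, for $|v|\le V$ and real $\theta,\xi$,
\[
\bigl|\E\exp\{(\beta+i\theta)(K_A(v)-n)+i\xi X_A(v)\}\bigr|\le C\exp\{-|v|/(2\sqrt d)-c_1\Psi(\theta,\xi)\}.
\]
For $\theta=\xi=0$ this holds for all $v\in(-n,N-n)$, assuming only that $d\ge4$.
\end{lemma}

\begin{proof}
Write $a_j(v)=F_j(v)(1-F_j(v))$. We have $\E e^{\beta B_j(v)}\le\exp\{\beta F_j(v)+\beta^2a_j(v)\}$. After tilting by $e^{\beta B_j(v)}$, the variable $B_j(v)$ has variance $a'\ge a_j(v)/e$, and its characteristic function at $\eta$ has modulus $\{1-2a'(1-\cos\eta)\}^{1/2}$. Thus
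\begin{equation}\label{one}
|\E e^{(\beta+i\eta)B_j(v)}|\le\exp\{\beta F_j(v)+\beta^2a_j(v)-e^{-1}a_j(v)(1-\cos\eta)\}.
\end{equation}
Take $\eta=\theta+\xi z_j$ and multiply over $j\notin A$. By (\ref{clock}), $\sum a_j(v)\le d+\sum|F_j(v)-p_j|=d+|v|$. Together with the factor $e^{-\beta n}$, the first two terms in (\ref{one}) therefore contribute at most $C\exp(-|v|/\sqrt d+|v|/d)$. This proves the last assertion.

For $|v|\le V$, Lemma \ref{lem1} gives $|a_j(v)-a_j|\le Vu_j\le C(\delta^{2/3}+h_jd^{-1/3})a_j$. So $a_j(v)\ge a_j/2$ unless $h_j>cd^{1/3}$. By (\ref{env2}), the sum of $a_j$ over the exceptional units is at most $C$. Hence $\sum_{j\notin A}a_j(v)\{1-\cos(\theta+\xi z_j)\}\ge\Psi(\theta,\xi)/2-C$.
\end{proof}

Let $\rho$ be the $m$th smallest of the $T_j$ with $j\notin A$, where $|m-n|\le1$. The events $\rho\le v$ and $K_A(v)\ge m$ coincide. So Lemma \ref{lem2} and Markov's inequality give, whenever $d\ge4$,
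\begin{equation}\label{tail}
\Pr(|\rho|>v)\le Ce^{-v/(2\sqrt d)},\qquad v\ge0 .
\end{equation}

The function $\Psi$ can be much smaller than $\xi^2$, because $X(0)$ and $K(0)$ can be almost collinear. The next lemma shows that this happens only for $\theta$ away from zero, and that the centering $\sum w_jz_j=0$ limits the loss to a factor $\kappa$.

\begin{lemma}\label{lem3}
There is an absolute constant $c_0\in(0,1/9]$ such that, for $|\xi|\le c_0/\eps$, we have $\psi(\xi)\ge c\xi^2/\kappa$ and
\[
\int_{-\pi}^{\pi}e^{-c_1\Psi(\theta,\xi)}\,\mathrm d\theta\le\frac{Ce^{-c\psi(\xi)}}{\sqrt d},\qquad
\int_{-\pi}^{\pi}\frac{e^{-c_1\Psi(\theta,\xi)}}{|\theta|+d^{-1/2}}\,\mathrm d\theta\le\frac{Ce^{-c\psi(\xi)}}{1+|\xi|}.
\]
\end{lemma}

\begin{proof}
Put $\eta_j=\theta+\xi z_j$. First let $|\theta|\le|\xi|/(2\sqrt d)$. Minkowski's inequality and $L\ge d^{-1/2}$ give $\sum a_j\eta_j^2\ge\xi^2/4$ and $\sum a_j|\eta_j|^3\le27|\xi|^3L/8$. Since $1-\cos\eta\ge\eta^2/2-|\eta|^3/6$ and $|\xi|L\le1/9$, we obtain
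\begin{equation}\label{near}
\Psi(\theta,\xi)\ge\xi^2/16 .
\end{equation}
Next let $|\xi|/(2\sqrt d)<|\theta|\le\pi$. If $c_0$ is small, then $\sum w_jz_j=0$ and (\ref{u2}) imply
\[
\Bigl|\sum_jw_j(e^{i\eta_j}-1)\Bigr|\ge|e^{i\theta}-1|-\frac{\xi^2}2\sum_jw_jz_j^2\ge\frac{|\xi|}{\pi\sqrt d}-\frac{C\eps\xi^2}{\sqrt d}\ge\frac{|\xi|}{2\pi\sqrt d}.
\]
By the Cauchy--Schwarz inequality and (\ref{u1}), the left side is at most $C(\kappa\Psi/d)^{1/2}$. So $\Psi\ge c\xi^2/\kappa$ in both cases.

Let $R=|\sum a_je^{i\xi z_j}|$. As $|\xi|\le\sqrt d$, we have $R\ge d-\xi^2/2\ge d/2$. If $\theta_*$ minimizes $\Psi(\cdot,\xi)$, then $\Psi(\theta,\xi)=\psi(\xi)+R\{1-\cos(\theta-\theta_*)\}$. This gives the first integral bound, and also the same bound with $c_1/2$ in place of $c_1$. The second integrand is at most $C\sqrt d\,(1+|\xi|)^{-1}e^{-c_1\Psi/2}$. This follows from (\ref{near}) in the first range of $\theta$, and from the size of the denominator in the second.
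\end{proof}

\begin{proof}[Proof of (\ref{BE})]
Let $\tau^*$ be the point of $[-V,V]$ nearest to $\tau$, and put $W^*=X(\tau^*)$. By (\ref{tail}),
\begin{equation}\label{clip}
\Pr(W\ne W^*)\le C\exp(-d^{1/6}/2)\le C\delta .
\end{equation}
We estimate $\Delta(\xi)=\E e^{i\xi W^*}-\E e^{i\xi X(0)}$. Let $\mathcal E_A(v)$ be the event $K_A(v)\le n-1$ if $v>0$, and the event $K_A(v)\ge n$ if $v\le0$. Put
\[
b_j=e^{i\xi z_j}-1,\qquad H_A(v)=\E[e^{i\xi X_A(v)};\mathcal E_A(v)],\qquad G_j(v)=\E[e^{i\xi X_j(v)};K_j(v)=n-1].
\]
At time $T_j$ the process $e^{i\xi X(v)}$ jumps by $b_je^{i\xi X_j(T_j)}$. Moreover, $T_j\le\tau$ if and only if $K_j(T_j)\le n-1$. Summing the jumps between $0$ and $\tau^*$, and conditioning on $T_j$ in the $j$th term, we get the exact formula
\begin{equation}\label{exact}
\Delta(\xi)=\int_{-V}^V\sgn(v)\sum_jf_j(v)b_jH_j(v)\,\mathrm dv .
\end{equation}
Write the sum as
\[
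H\sum_j(f_j-w_j)b_j+H\sum_jw_j(b_j-i\xi z_j)+\sum_jf_jb_j(H_j-H).
\]
For the first term, note that $\sum(f_j-w_j)=0$ and $|f_j-w_j|\le\kappa|v|u_j/d$. With $\theta_*$ minimizing $\Psi(\cdot,\xi)$, the Cauchy--Schwarz inequality and (\ref{u1}) give
\[
\Bigl|\sum_j(f_j-w_j)b_j\Bigr|=\Bigl|\sum_j(f_j-w_j)(e^{i(\theta_*+\xi z_j)}-1)\Bigr|\le\frac{C\delta|v|}{d}\sqrt{\psi(\xi)} .
\]
For the third term, conditioning on $B_j(v)$ yields $H=(1-F_j)H_j+F_je^{i\xi z_j}(H_j\mp G_j)$, with the upper sign for $v>0$. Hence $|H_j-H|\le|b_jH_j|+|G_j|$. Both $|b_j-i\xi z_j|$ and $|b_j|^2$ are at most $2\min\{\xi^2z_j^2,|\xi z_j|\}$, and $\sum u_j|z_j|\le C(\kappa/d)^{1/2}=C\delta/\kappa$ by (\ref{u1}). Setting $Q(\xi)=\sum u_j\min\{\xi^2z_j^2,|\xi z_j|\}$, we conclude that for every real $\xi$,
\begin{equation}\label{key}
\Bigl|\sum_jf_jb_jH_j\Bigr|\le C\Bigl\{\frac{\delta|v|}d\sqrt{\psi(\xi)}+Q(\xi)\Bigr\}\max_{|A|\le1}|H_A|+\frac{C\delta|\xi|}{\kappa}\max_j|G_j| .
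\end{equation}

Let $\zeta=\beta+i\theta$. For an integer $m$,
\begin{equation}\label{inv}
\mathbf 1\{K_A(v)=m\}=\frac1{2\pi}\int_{-\pi}^\pi e^{\zeta(K_A(v)-m)}\,\mathrm d\theta .
\end{equation}
Sum over $m\le n-1$ if $v>0$, and over $m\ge n$ if $v\le0$. The indicator of $\mathcal E_A(v)$ becomes $(2\pi)^{-1}\int e^{\zeta(K_A(v)-n)}g(\theta)\,\mathrm d\theta$, where $g$ is $e^\zeta/(1-e^\zeta)$ or $1/(1-e^{-\zeta})$, respectively. In both cases $|g(\theta)|\le C/(|\theta|+d^{-1/2})$. For $|\xi|\le c_0/\eps$, Lemmas \ref{lem2} and \ref{lem3} now give
\[
|H_A|\le\frac{Ce^{-|v|/(2\sqrt d)-c\psi(\xi)}}{1+|\xi|},\qquad|G_j|\le\frac{Ce^{-|v|/(2\sqrt d)-c\psi(\xi)}}{\sqrt d}.
\]
Insert these in (\ref{key}), bound $Q$ by (\ref{u2}), and integrate over $v$. The result is
\[
|\Delta(\xi)|\le C\Bigl\{\frac{\delta\sqrt{\psi(\xi)}+\eps\kappa^{-1/2}\xi^2}{1+|\xi|}+\frac{\delta|\xi|}{\kappa}\Bigr\}e^{-c\psi(\xi)} .
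\]
Since $\sqrt\psi\,e^{-c\psi}\le C\min\{1,|\xi|\}$ and $\psi\ge c\xi^2/\kappa$,
\begin{equation}\label{int}
\int_{|\xi|\le c_0/\eps}\frac{|\Delta(\xi)|}{|\xi|}\,\mathrm d\xi\le C\int_{-\infty}^\infty\Bigl\{\frac{\delta}{(1+|\xi|)^2}+\frac{\eps}{\sqrt\kappa}e^{-c\xi^2/\kappa}\Bigr\}\mathrm d\xi\le C\eps .
\end{equation}

Finally, $X(0)$ is a sum of independent centered variables whose variances add up to $1$ and whose third absolute moments add up to at most $L$. Hence $|\E e^{i\xi X(0)}-e^{-\xi^2/2}|\le16L|\xi|^3e^{-\xi^2/3}$ for $|\xi|\le1/(4L)$; see \cite{P}, Chapter V. Esseen's smoothing inequality, from the same chapter, and (\ref{int}) give
\[
\sup_r|\Pr(W^*\le r)-\Phi(r)|\le C\int_{|\xi|\le c_0/\eps}\frac{|\E e^{i\xi W^*}-e^{-\xi^2/2}|}{|\xi|}\,\mathrm d\xi+C\eps\le C\eps .
\]
Together with (\ref{clip}), this proves (\ref{BE}).
\end{proof}

The design entered the argument only through the independence of the continuous variables $T_j$, the identities (\ref{clock}) and Lemma \ref{lem1}. Pareto sampling selects the $n$ smallest of independent variables with distribution functions $P_j(s)=p_je^s/(q_j+p_je^s)$, where $\sum p_j=n$. Use the time change $\Lambda(s)=\sum P_j(s)-n$. For $|s|\le1$ we have $a_j/e\le P_j'\le ea_j$ and $|P_j''|\le P_j'$. So (\ref{clock}) and Lemma \ref{lem1} hold with $w_j=a_j/d$, $\kappa=1$, $u_j=Cw_j$ and $h_j=0$, as asserted in Section \ref{sec1}.

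\section{Proof of Theorem \ref{thm2}}\label{sec3}

\begin{proof}[Proof of (a)]
Fix $\xi$. By (\ref{tail}), $|H_A|\le Ce^{-|v|/(2\sqrt d)}$. By (\ref{inv}) and Lemmas \ref{lem2} and \ref{lem3} at frequency zero, $|G_j|\le\Pr(K_j(v)=n-1)\le Cd^{-1/2}e^{-|v|/(2\sqrt d)}$. Thus (\ref{exact}) and (\ref{key}) give $|\Delta(\xi)|\le C\delta|\xi|+C\sqrt d\,Q(\xi)$. From $\min\{r^2,|r|\}\le|r|^{4/3}$, (\ref{env2}) and H\"older's inequality,
\[
\sqrt d\,Q(\xi)\le\frac{C\kappa\xi^2}{\sqrt d}+\frac{C}{\sqrt d}\sum_ja_jh_j|\xi z_j|^{4/3}\le C\delta\xi^2+Cd^{-1/6}|\xi|^{4/3}.
\]
So $\Delta(\xi)\to0$. In view of (\ref{clip}), $W$ and $X(0)$ have the same limit laws.

Put $Y_j=z_j(B_j(0)-p_j)$. Then
\[
\tfrac12a_jz_j^2\mathbf 1\{|z_j|>2\eta\}\le\E[Y_j^2;|Y_j|>\eta]\le a_jz_j^2\mathbf 1\{|z_j|>\eta\},
\]
so (\ref{lind}) is Lindeberg's condition for $X(0)=\sum Y_j$. By the Lindeberg--Feller theorem, it remains to show that convergence to $\mathrm N(0,1)$ forces $\max_j\Var Y_j\to0$. Suppose instead that, along a subsequence, some summand $Y$ has variance at least $\gamma>0$. By tightness we may assume that $Y$ and $X(0)-Y$ converge in law. The limit of $Y$ is supported on at most two points, and by Cram\'er's decomposition theorem it is normal or constant. So it is constant, and the limit of $X(0)-Y$ has variance $1$. But Fatou's lemma bounds this variance by $1-\gamma$.
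\end{proof}

For part (b) we use two groups of units that are almost surely sampled. Their values are chosen so that the linear term of $\E X(v)$ vanishes and the quadratic term survives.

\begin{proof}[Proof of (b)]
Let $m\to\infty$. Take three groups as follows, with $\alpha_j$ proportional to $x_j$.
\[
\begin{array}{c|ccc}
\text{number of units}&2bm^3&bm^22^m&bm^24^m\\ \hline
x_j&\log2&m\log2&2m\log2\\
y_j&0&2&-1
\end{array}
\]
Put $n=N-bm^3-2bm^2$. Then $\sum(1-e^{-x_j})=n$, so the $x_j$ agree with their definition in Section \ref{sec1}. We have $D=4bm^3\log2$, and the sums of $w_j$ over the groups are $1/4$, $1/4$ and $1/2$. Hence $\bar y=0$, and
\[
d\sim bm^3/2,\qquad\sigma^2\sim5bm^2,\qquad\ell\sim\log n\sim2m\log2,\qquad\kappa\sim m/4 .
\]
This gives the stated limits of $\max|z_j|$, $d/(\log n)^3$ and $\delta$.

Fix $R$ and let $|v|\le R\sqrt d$. As $\Lambda'(s)/D\to1$ whenever $ms\to0$, we have $s=s(v)=(1+o(1))v/D$ uniformly in $v$. Therefore, uniformly,
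\[
\E X(v)=\frac{bm^2}\sigma\{2(1-2^{-ms})-(1-4^{-ms})\}=\frac{bm^2}\sigma(1-2^{-ms})^2=\frac{v^2/d}{32\sqrt{5b}}+o(1).
\]
Within one group, the number of $T_j$ between $0$ and $v$ is binomial, with mean at most $|v|$ and success probability $P(v)=o(1)$. After centering and division by $1-P(v)$, it is a martingale in $|v|$ on each side of zero. By Doob's inequality its largest deviation from its mean is $O_P(d^{1/4})$. Since $d^{1/4}/\sigma\to0$, we get, uniformly for $|v|\le R\sqrt d$,
\[
X(v)=X(0)+\frac{v^2/d}{32\sqrt{5b}}+o_P(1),\qquad K(v)=K(0)+v+o_P(\sqrt d).
\]
By (\ref{tail}), $\tau=O_P(\sqrt d)$, so we may substitute $v=\tau$. As $K(\tau)=n$,
\[
W=X(0)+\frac1{32\sqrt{5b}}\,\frac{(K(0)-n)^2}{d}+o_P(1).
\]
Now $X(0)$ depends only on the last two groups, and these contribute only $o(d)$ to $\Var K(0)=d$. By the central limit theorem, $X(0)$ and $(K(0)-n)/\sqrt d$ converge to independent standard normal variables. Since $1/(32\sqrt{5b})=\delta_0/\sqrt{160}$, the limit is (\ref{chi}).
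\end{proof}

\section{Proof of Theorem \ref{thm3}}\label{sec4}

We may assume that $d$ is large. In this section $\rho$ denotes the $m$th smallest of the $T_l$ with $l\notin A$, where $|A|\le2$ and $m\in\{n-1,n\}$. First we transfer (\ref{tail}) to the original time scale:
\begin{equation}\label{tails}
\Pr(|s(\rho)|>r)\le Ce^{-r\sqrt d/12},\qquad r\ge0 .
\end{equation}
For $r\le1$ this follows from (\ref{tail}), because concavity gives $|\Lambda(\pm r)|\ge rd$. In particular, $\Pr(s(\rho)>1)\le e^{-\sqrt d/4}$. For $r>1$, regard $E_l$ as the first point of a Poisson process of rate $\alpha_l$. If $s(\rho)>r$, then fewer than $m$ units outside $A$ have a point in each of the first $\lfloor(r+1)/2\rfloor\ge r/3$ time intervals of length $2t$. These events are independent, and (\ref{tails}) follows.

\begin{proof}[Proof of (\ref{abs})]
Let $\tau_m$ be the $m$th smallest of all the $T_l$. The $m$th smallest of those with $l\ne j$ lies between $\tau_m$ and $\tau_{m+1}$ and is independent of $T_j$. So the probability that $j$ is in a sample of size $m$ lies between $\E F_j(\tau_m)$ and $\E F_j(\tau_{m+1})$. Summing over $j$ and using (\ref{clock}), we get $\E\tau_m\le m-n\le\E\tau_{m+1}$.

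Now take $A=\{j\}$ and $m=n$, so that $\pi_j=\E F_j(\rho)$. Since $\tau_n\le\rho\le\tau_{n+1}$, we have $|\E\rho|\le1$. For all $s\ge-1$,
\[
0\le Ds-\Lambda(s)\le C\ell Ds^2+8\ell\Lambda(s)^2/D .
\]
For $s\ge-1/(8\ell)$ this follows from (\ref{Lam}), as $|\Lambda''|$ is decreasing. For smaller $s$ it holds because $Ds-\Lambda(s)\le|\Lambda(s)|$ and $|\Lambda(s)|\ge D/(8\ell)$. Put $s=s(\rho)$ and take expectations. By (\ref{tail}) and (\ref{tails}), $\E\rho^2\le Cd$ and $\E s(\rho)^2\le C/d$. Hence $|\E s(\rho)|\le C\ell/d$. Finally, $1-e^{-x_j(1+s)}=p_j+x_jq_js+O(s^2)$ for $s\ge-1$, by Taylor's formula if $s\ge-1/2$ and trivially otherwise. Since $x_jq_j\le1$, (\ref{abs}) follows.
\end{proof}

From now on $M\ge\ell$ and $M^3\le c_*d$, with $c_*$ small. Then $\delta^2\le c_*$, so Lemmas \ref{lem1} and \ref{lem2} apply. The $u_l$ constructed in Lemma \ref{lem1} satisfy $u_l\le C/d$. The following lemma gives errors of order $1/d$ because the first Edgeworth correction is an odd function.

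\begin{lemma}\label{lem4}
Let $G(v)$ be either $\Pr(K_A(v)=m)$, with $|A|\le3$ and $|m-n|\le2$, or the density of $\rho$. The moments $\mu_\nu=\int_{-V}^Vv^\nu G(v)\,\mathrm dv$ satisfy
\[
\mu_0=1+O(\kappa/d),\quad\mu_1=O(1),\quad\mu_2=d+O(\kappa),\quad\mu_3=O(d),\quad\mu_4=O(d^2).
\]
\end{lemma}

\begin{proof}
Put $r=v/\sqrt d$. It suffices to show that, for $|v|\le V$,
\begin{equation}\label{edge}
\sqrt d\,G(v)=\{1+d^{-1/2}P(r)\}\varphi(r)+O(\kappa d^{-1}e^{-|r|/2}),
\end{equation}
where $P$ is an odd polynomial of degree at most $3$ with bounded coefficients.

Let $G(v)=\Pr(K_A(v)=m)$. By Lemma \ref{lem1}, $\sum|a_l''(v)|\le\sum(|f_l'|+2f_l^2)\le C\kappa/d$. So the first three cumulants of $K_A(v)-m$ are
\[
v+\gamma_1+O(|v|/d),\qquad d+\gamma_2v+O(1+\kappa v^2/d),\qquad\gamma_3d+O(1+|v|),
\]
where $\gamma_1=n-m-\sum_{l\in A}p_l$, $\gamma_2=\sum w_l(q_l-p_l)$ and $\gamma_3=\sum a_l(q_l-p_l)/d$ are bounded. Take expectations in (\ref{inv}). By Lemma \ref{lem2}, the range $|\theta|>d^{-1/3}$ contributes $O(\exp\{-|r|/2-cd^{1/3}\})$. In the remaining range, the cumulant expansion to third order has remainder $O(d|\zeta|^4)$. With $\omega=\zeta\sqrt d$, so that $|\operatorname{Re}\omega|=1$, this gives
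\[
\log\E e^{\zeta(K_A(v)-m)}=\omega r+\frac{\omega^2}2+\frac{J}{\sqrt d}+O\Bigl(\frac{\kappa(|r|+|\omega|)^4}d\Bigr),\qquad J=\gamma_1\omega+\frac{\gamma_2r\omega^2}2+\frac{\gamma_3\omega^3}6 .
\]
The last two terms are bounded, because $|r|+|\omega|\le3d^{1/6}$ and $\kappa\le d^{1/3}$. Hence
\[
\E e^{\zeta(K_A(v)-m)}=e^{\omega r+\omega^2/2}\{1+J/\sqrt d+O(\kappa(|r|+|\omega|)^6/d)\},
\]
and the first factor has modulus $\exp\{1/2-|r|-(\operatorname{Im}\omega)^2/2\}$. The integral of the explicit terms can be extended to the whole vertical line within the error allowed in (\ref{edge}). On such a line, $(2\pi i)^{-1}\int\omega^\nu e^{\omega r+\omega^2/2}\,\mathrm d\omega=\varphi^{(\nu)}(r)$. This proves (\ref{edge}) with $P\varphi=\gamma_1\varphi'+\gamma_2r\varphi''/2+\gamma_3\varphi'''/6$, which is odd.

The density of $\rho$ is $\sum_{l\notin A}f_l(v)\Pr(K_{A\cup\{l\}}(v)=m-1)$. Apply (\ref{edge}) to each probability, with polynomials $P_l$. Since $\sum_{l\notin A}f_l(v)=1+O(1/d)$ and $\sum|f_l(v)-w_l|\le C\kappa|r|/\sqrt d$, we obtain (\ref{edge}) with $P=\sum_{l\notin A}w_lP_l$.
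\end{proof}

\begin{proof}[Proof of (\ref{first}) and (\ref{second})]
We use the bounds $w_j\le p_j/d$, $w_j\le Mq_j/d$ and $w_j\le2Ma_j/d$, and the same bounds for $k$. For $|v|\le V$ we have $M|s(v)|\le CMV/d\le C$, so (\ref{der}) gives
\begin{equation}\label{derM}
|f_j^{(\nu)}(v)|\le C(M/d)^\nu w_j,\qquad\nu=0,1,2,
\end{equation}
and likewise for $k$. To handle $|v|>V$, note that $\E e^{8M|s(\rho)|}\le C$ by (\ref{tails}), that $1+D|s|\le De^{M|s|}$, and that $D\le d^2$. The Cauchy--Schwarz inequality and (\ref{tail}) then give
\begin{equation}\label{out}
\E\bigl[(1+D|s(\rho)|)^2e^{2M|s(\rho)|};|\rho|>V\bigr]\le CD^2\exp(-d^{1/6}/4)\le C/d .
\end{equation}

Put $g_j=F_j-p_j$. For all $v$ we have $|g_j(v)|\le w_jD|s(v)|e^{M|s(v)|}$. For $|v|\le V$, Taylor's formula and (\ref{derM}) give
\[
g_j(v)=w_j\{v+O(Mv^2/d)\},\qquad g_j(v)g_k(v)=w_jw_k\{v^2+\lambda v^3+O(M^2v^4/d^2)\},
\]
where $\lambda=O(M/d)$ does not depend on $v$. By Lemma \ref{lem4} and (\ref{out}),
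\begin{equation}\label{mom}
\E F_j(\rho)=p_j+O(Mw_j),\qquad\Cov(F_j(\rho),F_k(\rho))=w_jw_k\{d+O(M^2)\}.
\end{equation}
Taking $A=\{j\}$ and $m=n$, we get
\begin{equation}\label{first2}
\pi_j=p_j+O(Mw_j),
\end{equation}
which implies (\ref{first}).

Now let $A=\{j,k\}$, and let $\rho$ and $\rho'$ be the $(n-1)$th and $n$th smallest of the remaining $T_l$. Both units are sampled exactly when $\max\{T_j,T_k\}<\rho$. Unit $j$ is sampled exactly when either $T_j<\rho$ or $\rho<T_j<\min\{\rho',T_k\}$. Thus
\[
\pi_{jk}=\E[F_j(\rho)F_k(\rho)],\qquad\pi_j=\E F_j(\rho)+e_j,
\]
where
\[
e_j=\E\int_\rho^{\rho'}f_j(1-F_k)\,\mathrm dv=\int f_j(1-F_k)\Pr(K_A(v)=n-1)\,\mathrm dv .
\]
Define $e_k$ symmetrically. In the variable $s$, the measure $f_j(1-F_k)\,\mathrm dv$ is $Dw_jq_ke^{-(x_j+x_k)s}\,\mathrm ds$. So (\ref{out}), applied to $\rho$ and $\rho'$, shows that $|v|>V$ contributes $O(w_jq_k/d)$ to $e_j$. For $|v|\le V$, (\ref{derM}) and $w_k\le Mq_k/d$ give
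\[
f_j(v)(1-F_k(v))=w_jq_k\{1+\lambda'v+O(M^2v^2/d^2)\},\qquad\lambda'=O(M/d).
\]
By Lemma \ref{lem4}, $e_j=w_jq_k\{1+O(M^2/d)\}$. Also $\E F_j(\rho)=p_j\{1+O(M/d)\}$ by (\ref{mom}). Therefore
\begin{align*}
\pi_j\pi_k-\pi_{jk}&=e_k\E F_j(\rho)+e_j\E F_k(\rho)+e_je_k-\Cov(F_j(\rho),F_k(\rho))\\
&=(a_jw_k+a_kw_j)\{1+O(M^2/d)\}-w_jw_k\{d+O(M^2)\}.
\end{align*}
This is (\ref{second}), because $a_j=Dw_jp_j/x_j$, $p_j\le x_j$ and $d\le D$.
\end{proof}

\begin{proof}[Proof of (\ref{var})]
Since $d\ge n\min q_j$, we have $\ell\le M$, so (\ref{first}) and (\ref{second}) apply to all units. Moreover $w_j\le Ma_j/D$, and hence $(\sum w_j|z_j|)^2\le\sum w_jz_j^2\le M/D$. With (\ref{first2}) this gives $(\E W)^2\le CM^3/d$. Next,
\[
\Var W=\sum_j\pi_j(1-\pi_j)z_j^2-\sum_{j\ne k}(\pi_j\pi_k-\pi_{jk})z_jz_k .
\]
The first sum is $1+O(M^2/d)$ by (\ref{first}). Substitute (\ref{second}) in the second. Because $\sum w_jz_j=0$, the main terms add up to zero if the pairs $j=k$ are included. These pairs contribute at most $2D\sum w_j^2z_j^2\le2M/D$ in absolute value, as $Dw_j\le1$. The error terms contribute at most $C(M^2/d)D(\sum w_j|z_j|)^2\le CM^3/d$.
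\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
If $\max p_j\le p<1$, then $M=1+\max x_j$ is bounded and $d\ge(1-p)n$. So the error in the braces of (\ref{second}) tends to zero uniformly as $n\to\infty$. The ratio $p_j/x_j$ is a strictly decreasing function of $p_j$ and equals $1/2$ at $p^*$. Since $d/D\le1$, the first assertion follows. For $p>p^*$, take $N=n^2$, $p_1=p_2=p$ and all other $p_j$ equal. Then $d/D\to1>2p_1/x_1$, and $\pi_{12}>\pi_1\pi_2$ for all large $n$.
\end{proof}

\end{document}
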